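\documentclass[aps,twocolumn,amssymb,amsmath]{revtex4}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Differential phase shift quantum key distribution with near-linear rate under coherent attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the composable security of differential phase shift quantum key distribution against coherent attacks, for a continuous pulse train, threshold detectors and no phase randomization. At transmittance $\eta$ and small error rate $e$, the best key rate scales as $\eta^{1+(4/\pi+o(1))\sqrt e}$. At zero error it is asymptotically $0.118\,\eta$, so the beam-splitting attack is optimal. With low-noise detectors and 0.65\% baseline error, the calculated asymptotic rate stays positive over 260 km of standard fiber. No experiment is reported.
\end{abstract}

\maketitle

\noindent Quantum key distribution (QKD) lets two distant users agree on a key whose secrecy rests on quantum mechanics \cite{bb84,scarani}. Its reach in fiber has grown to 421 km with decoy states \cite{boaron} and 1002 km with twin fields \cite{liu}. The differential phase shift (DPS) protocol \cite{dps} is simpler than either, but its rate at high loss against an unrestricted eavesdropper has remained unknown.

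Wang et al. ran DPS-QKD at 2 GHz over 260 km of standard fiber \cite{wang}, and later experiments went further \cite{shibata}, but their rates assume restricted attacks \cite{waks}. For coherent attacks, the available proofs give a rate of order $\eta^2$ \cite{quadratic}, or need relativistic timing constraints \cite{sandfuchs}. By randomizing the phase of each block of pulses, Tamaki et al. reached $\eta^{3/2}$ \cite{tkk,miz18}. Mizutani and Tsurumaru then reached $\eta^{1+1/(n-2)}$ for randomized blocks of $n$ pulses, but only at zero error \cite{mt}. Both results assume photon-number resolution. In this letter we treat the unmodified optical protocol and determine its best rate $R^*(\eta,e)$ at small error. For every $\theta>0$ there is an $e_0>0$ such that, for each $0<e<e_0$ and all sufficiently small $\eta$,
\begin{equation}\label{main}
\eta^{1+(4/\pi+\theta)\sqrt e}\le R^*(\eta,e)\le\eta^{1+(4/\pi-\theta)\sqrt e}.
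\end{equation}
At zero error,
\begin{equation}\label{zero}
\lim_{\eta\to0}R^*(\eta,0)/\eta=\max_{\mu\le1}\mu\,\Gamma(\mu)\approx0.118,
\end{equation}
where $\Gamma(\mu)=1-2H_2(p)+H_2(2p-2p^2)$, $p=[1-\exp(-2\mu)]/2$, and $H_2$ is the binary entropy. This value was known as an upper bound \cite{bgs}. To our knowledge, no earlier proof against unrestricted attacks on DPS-QKD gives an exponent below $3/2$ at nonzero error, even with phase randomization.

The setup is that of Ref.~\cite{wang}. Alice sends $N$ coherent pulses $|(-1)^{x_j}\sqrt\mu\rangle$ with independent uniform bits $x_j$, and Eve acts on all of them jointly. Bob's interferometer splits each pulse into two halves. In slot $j$, one half of pulse $j$ meets one half of pulse $j+1$, and two threshold detectors read $x_j\oplus x_{j+1}$. A double click gives a random bit. Pulses may arrive with any number of photons in any internal modes, such as spectral modes, and the receiver treats these modes alike. The detectors have equal efficiencies and no dead time. As usual, their loss and dark counts are attributed to Eve \cite{tkk}.

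Rates are evaluated on a channel that transmits a fraction $\eta$ of the light and moves a fraction $2e$ of each pulse into an internal mode of its own. In each slot the right and wrong detectors then receive independent Poisson photon numbers, with means $\eta\mu(1-e)$ and $\eta\mu e$. The quantum bit error rate (QBER) tends to $e$ as $\eta\to0$. We define $R^*$ as the supremum of the key per pulse for $N\to\infty$, over $\mu\le1$ and over all classical post-processing that is secure against every attack.

Our post-processing cuts the record into frames of $L$ pulses. Each frame has $L-1$ inner slots and two boundary slots. Bob announces which slots clicked. A frame is accepted if exactly one inner slot clicked. Each frame is then labeled independently as a test frame, with probability $t$, or as a key frame. Accepted test bits are compared, and accepted key bits form the raw key. Let $N_A$ count the accepted frames and $N_E$ the test errors. Let $N_F$ be the number of frames with several clicking inner slots, plus twice the number of clicking boundary slots. The users abort unless $N_A\ge n_A$, $N_E\le n_E$ and $N_F\le n_F$, for preset thresholds.

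The key length follows from one inequality on the line. Extend $z\in\{0,1\}^L$ by zeros, and let $z^j$ be $z$ with bit $j$ flipped. A \emph{score} is a family of real functions $G_{jj'}(z)$, $j'=j\pm1$, with
\begin{equation}\label{score}
2^{G_{jj'}(z)}+2^{G_{jj'}((z^j)^{j'})}\le2 .
\end{equation}
Put $V_j=(G_{j,j-1}+G_{j,j+1})/2$ and $\gamma=\max|G|$. A \emph{penalty} is a function $W(a)\ge0$ on $\{0,1\}^L$. Let $L\overline W$ be its mean when the bits of $a$ are independently 1 with probability $p\le\mu$. Write $\D(\psi)=\sum_{j\in\mathbb Z}(\psi_j-\psi_{j+1})^2$. We call $(G,W,g,\lambda)$, with $0\le g\le1$ and $\lambda\ge0$, a \emph{certificate} if
\begin{equation}\label{cert}
\sum_j\left[V_j(z)+W(z^j)\right]\psi_j^2+\frac\lambda4\D(\psi)\ge g\|\psi\|^2
\end{equation}
for all $z$ and all real $\psi$ supported in the frame.

Given a certificate, choose $\varepsilon\in(0,1)$ and $\delta\in(0,1/2]$. Set $\kappa=2+\lambda/2$, $B=1+\kappa+\lambda/t+(\gamma+\max W)/(1-t)$, and
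\begin{multline}\label{S}
\frac{S}{1-t}=(g-\delta B)n_A-(1+\delta)\left(\frac{\lambda n_E}{t}+\kappa n_F\right)\\
-(1+\delta)^2N\overline W-\frac{3B}{\delta}\ln\frac1\varepsilon .
\end{multline}
Suppose that error correction and its hash verification disclose $\ell_{EC}$ bits. Then two-universal hashing to any positive length
\begin{equation}\label{length}
\ell\le S-\ell_{EC}-\log_2(1/\varepsilon)
\end{equation}
gives a key that is $4\sqrt\varepsilon$-secret against every attack.

The proof uses complementarity \cite{koashi} and has three parts. \textbf{(i)} We first treat one frame. For each pulse Alice may prepare $(|+\rangle|\sqrt\mu\rangle+|-\rangle|{-\sqrt\mu}\rangle)/\sqrt2$ and obtain $x_j$ by measuring $X_j$. Measuring $Z_j$ instead gives independent bits $a_j$, equal to 1 with probability $p$, whatever Eve does.

Consider the following virtual measurement. In every key frame, accepted or not, Alice measures all $Z_j$ and Bob counts the photons in every half pulse. In test frames the inner slots are measured as usual, and Bob counts the photons in the two outer halves. This measurement is a tensor product over frames. It reproduces the public data, because a slot clicks exactly when one of its halves is occupied.

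Let $A$ indicate acceptance, and $E$ acceptance with an error. Let $F$ indicate several clicking inner slots or an occupied outer half, so that $\sum F\le N_F$. If a key frame holds exactly one photon, found in pulse $j$ in the inner slot shared with pulse $j'$, put $G=G_{jj'}(a^j)$. Otherwise put $G=0$. We claim that every state of a frame obeys
\begin{equation}\label{op}
\langle G+W\rangle_{\rm key}+\lambda\langle E\rangle_{\rm test}+\kappa\langle F\rangle\ge g\langle A\rangle .
\end{equation}
All terms conserve Bob's photon number, so we may fix it. The vacuum is trivial. With two or more photons, $F=0$ requires all of them to enter one slot. The splitting is binomial, so this has probability at most $1/2$. Hence $\kappa\langle F\rangle\ge1$, which suffices.

For one photon we use the change of variables of Ref.~\cite{tkk}. Write the state as $\sum_{z,j}|z^j\rangle|j\rangle|\xi_{z,j}\rangle$, where $j$ is the occupied pulse and $\xi_{z,j}$ is an unnormalized internal state. Since $X_jX_{j+1}|z^j\rangle=|z^{j+1}\rangle$, the error probability in inner slot $j$ is $\sum_z\|\xi_{z,j}-\xi_{z,j+1}\|^2/4$. Put $\psi_{z,j}=\|\xi_{z,j}\|$. Each half of pulse $j$ is found occupied, together with $a=z^j$, with probability $\psi_{z,j}^2/2$. Thus $\langle F\rangle=\sum_z(\psi_{z,1}^2+\psi_{z,L}^2)/2$. The triangle inequality and $G\le1$ give
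\begin{align*}
\langle E\rangle&\ge\tfrac14\textstyle\sum_z\D(\psi_z)-\tfrac12\langle F\rangle,\\
\langle G+W\rangle&\ge\textstyle\sum_{z,j}[V_j(z)+W(z^j)]\psi_{z,j}^2-\langle F\rangle .
\end{align*}
Summing \eqref{cert} over $z$ proves \eqref{op}.

\textbf{(ii)} We now combine the frames. Put $T=gA-\kappa F-\lambda E/t$ in a test frame, and $T=gA-\kappa F-(G+W)/(1-t)$ in a key frame. Then $|T|\le B$. By \eqref{op}, the operator giving the mean of $1+\delta T/B$, averaged over the label, lies between 0 and 1. So does its tensor power. Hence $\prod(1+\delta T/B)$ has mean at most 1 in every joint state. Markov's inequality and $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$ give
\[
\sum(T-\delta|T|)\le(B/\delta)\ln(1/\varepsilon),
\]
except with probability $\varepsilon$.

Let $Y$ be the sum of $W/(1-t)$ over key frames. The frames contribute independent terms in $[0,B]$, so $\langle\exp(\delta Y/B)\rangle\le\exp[(\delta+\delta^2)N\overline W/B]$. Therefore $Y\le(1+\delta)N\overline W+(B/\delta)\ln(1/\varepsilon)$, except with probability $\varepsilon$. Also $\sum|T|\le BN_A+\kappa N_F+\lambda N_E/t+Y$, and $S>0$ implies $g>\delta B$. Together these bounds show that the tests pass while $\sum G<S$ with probability at most $2\varepsilon$.

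\textbf{(iii)} Let $|\Phi\rangle$ be the purified, subnormalized state after the tests pass. Let $|\Phi'\rangle$ be its projection onto $\sum G\ge S$. Their trace distance is at most $\sqrt{2\varepsilon}$. For each of the $n$ raw bits, a controlled-NOT separates a key qubit, with observables $X_jX_{j'}$ and $Z_j$, from a qubit carrying $Z_jZ_{j'}$. Measure these parities, Alice's other unmeasured qubits in the $Z$ basis, and Bob's photon numbers. This leaves the joint state of Eve and the key qubits unchanged.

Fix the outcomes and the public data. By \eqref{score}, the numbers $2^{\sum G}$ add up to at most $2^n$ over the $Z$ strings of the key qubits. So $|\Phi'\rangle$ contains at most $2^{n-S}$ of these strings. Each has squared overlap $2^{-n}$ with any $X$ string. By the Cauchy--Schwarz inequality, as in Ref.~\cite{bouman}, every raw key $x$ leaves Eve with an operator $\rho_x\le2^{-S}\sigma$, where $\sigma$ is her marginal of $|\Phi'\rangle$. Discarding failed verifications preserves this bound, and the disclosed bits lower $S$ by $\ell_{EC}$. The leftover hash lemma \cite{renner} then bounds the distance from an ideal key by $\frac12 2^{(\ell+\ell_{EC}-S)/2}\le\sqrt\varepsilon/2$. Returning to $|\Phi\rangle$ adds $2\sqrt{2\varepsilon}$, which completes the proof.

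Suppose that without Eve the slots click independently, with probability $P$ and QBER $e$. Take $L=\lceil2/\sqrt P\rceil$. The mean of $N_A/N$ then lies between $P-2.5P^{3/2}$ and $P$, and that of $N_F/N$ is at most $2P^{3/2}$. Letting $N\to\infty$, then $\delta\to0$, then $t\to0$, we obtain the rate
\begin{equation}\label{rate}
R\ge P\left[g-\lambda e-fH_2(e)-(7+\lambda)\sqrt P\right]-\overline W .
\end{equation}
We take the error correction inefficiency to be $f=1.2$, as in Ref.~\cite{wang}. Suppose $g-\lambda e>fH_2(e)$ and $\overline W\le C\mu^{n+1}$, with constants independent of $L$. Choosing $\mu$ as a small multiple of $\eta^{1/n}$ then gives $R=\Omega(\eta^{1+1/n})$.

To construct certificates we need three facts about $\D$. First, if $\psi$ has at most $n$ nonzero entries, then
\begin{equation}\label{fk}
\D(\psi)\ge\omega_n^2\|\psi\|^2,\qquad\omega_n=2\sin\frac{\pi}{2n+2}.
\end{equation}
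Indeed, $\omega_n^2$ is the lowest Dirichlet eigenvalue of a path of $n$ sites, and we apply this to each run of nonzero entries. Let $\chi^{(n)}_i\propto\sin[\pi i/(n+1)]$, $1\le i\le n$, be the normalized eigenvector.

Second, it suffices to check \eqref{cert} for $\psi$ supported in a window of $K$ consecutive sites, at the cost of lowering $g$ by $\lambda\omega_K^2/4$. This is the usual localization argument \cite{cfks}. The pieces $\psi^y_j=\chi^{(K)}_{j-y}\psi_j$ satisfy $\sum_y(\psi^y_j)^2=\psi_j^2$ and
\[
\textstyle\sum_y\D(\psi^y)=\D(\psi)+\omega_K^2\sum_j\psi_j\psi_{j+1}.
\]

Third, $\sum_j|\psi_j^2-\psi_{j+1}^2|\le2\|\psi\|\sqrt\D$ by the Cauchy--Schwarz inequality, where $\D=\D(\psi)$. In particular $\psi_j^2\le\|\psi\|\sqrt\D$. Let $I$ run over all intervals of $r$ sites, and let $\rho_I$ be the mean of $\psi_j^2$ on $I$. Then $\sum_I\rho_I=\|\psi\|^2$ and
\begin{equation}\label{avg}
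\sum_I\max_{j\in I}|\psi_j^2-\rho_I|\le2r\|\psi\|\sqrt\D .
\end{equation}

We now prove the lower bound in \eqref{main}. A low QBER forces Bob's photon to spread over at least about $\pi/(2\sqrt e)$ pulses. Unless about half of the corresponding bits of $z$ are ones, their local density predicts $z_j$. A similar dilution underlies the round-robin protocol \cite{rrdps}, where a variable delay enforces it.

Fix $0<\theta\le0.1$. In this argument $o(1)$ refers to $e\to0$. Put
\[
m=\left\lfloor\frac{(1-4\theta)\pi}{4\sqrt e}\right\rfloor,\quad r=\lceil\sqrt m\rceil,\quad K=m^2,\quad\beta=\frac{\theta^5}4 .
\]
Let $s_i=(-1)^{z_i}$, let $s_I$ be its mean on $I$, and let $\sigma_j=r^{-1}\sum_{I\ni j}s_I$. This is a weighted mean of the $s_i$ with weights at most $1/r$. Delete its terms $i=j,j'$ to get $\sigma_{jj'}$, and take
\[
G_{jj'}=\log_2(1+\beta s_j\sigma_{jj'}).
\]
This satisfies \eqref{score}, and $V_j\ln2\ge\beta(s_j\sigma_j-2/r-\beta)$. Let $W(a)=2$ if some $K+2r$ consecutive sites hold at least $m$ ones, and $W(a)=0$ otherwise. Then $\overline W\le2(K+2r)^{m-1}\mu^m$.

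Let $\psi$ be supported in a window of $K$ sites. If $z$ has more than $m$ ones within distance $r$ of the window, every $z^j$ is penalized and \eqref{cert} holds. Assume it has at most $m$. Call $I$ dense if it meets the window and $s_I<\theta$. A dense interval holds more than $r(1-\theta)/2$ ones, and each one lies in $r$ intervals. So at most $n_0=\lceil2m/(1-\theta)\rceil$ intervals are dense. Let $M$ be the sum of $\rho_I$ over all other intervals.

The sequence $\phi_I=\sqrt{\rho_I}$ has $\|\phi\|=\|\psi\|$, and $\D(\phi)\le\D$ by the triangle inequality. Put $n_1=\lceil\theta n_0\rceil$ and $\omega=\omega_{n_0+n_1}$. Let $\tau$ be the $(n_0+n_1+1)$th largest entry of $\phi$. At least $n_1$ intervals that are not dense have $\phi_I\ge\tau$, so $n_1\tau^2\le M$. Hence
\[
\|\min(\phi,\tau)\|^2\le n_0\tau^2+M\le(1+1/\theta)M .
\]
By \eqref{fk}, the remainder $(\phi-\tau)_+$ has norm at most $\sqrt\D/\omega$. Adding the two norms and squaring gives
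\[
\|\psi\|^2\le(1+\theta)\D/\omega^2+4M/\theta^2 .
\]
On the other hand, \eqref{avg} gives
\begin{align*}
\textstyle\sum_js_j\sigma_j\psi_j^2&\ge\textstyle\sum_I\rho_Is_I^2-2r\|\psi\|\sqrt\D\\
&\ge\theta^2M-\|\psi\|^2/r-r^3\D .
\end{align*}
Eliminate $M$ and put $c=\beta\theta^4/(4\ln2)$. We obtain a certificate with
\[
g=c[1-\theta-o(1)],\qquad\lambda=4c\left[\frac{1+\theta}{\omega^2}+\frac{4r^3}{\theta^4}\right].
\]
The localization cost is $O(m^{-2})$ and is included in $g$. Since $r^3=o(m^2)$,
\[
\frac{\lambda e}{c}=\frac{(1-4\theta)^2(1+\theta)^3}{(1-\theta)^2}+o(1)\le1-2\theta+o(1).
\]
Thus $g-\lambda e\ge c\theta-o(1)>fH_2(e)$ for small $e$, and $R=\Omega(\eta^{1+1/(m-1)})$. As $\theta$ is arbitrary, the lower bound follows.

For the upper bound we use the fact that no public discussion yields, asymptotically, more key than the mutual information of the users' records conditioned on Eve's system \cite{christandl}. In particular $R\le Q:=\eta\mu$, since the click positions are independent of Alice's bits. Our attack combines sequential attacks with a shaped envelope \cite{waks,sequential} and van Dam's oracle interrogation \cite{vandam}. It reproduces the entire distribution of the users' data, so no further test can reveal it.

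Put $k=\lceil\pi/(2\sqrt e)\rceil$ and $w=\lceil k/2+\sqrt{2k\ln k}\rceil$. For small $e$ we have $w\le k$. Eve splits every pulse into $2k$ equal coherent copies, so that each window of $k$ consecutive pulses has two copies of its own. At the ends of the train she pads with dummy pulses and blocks the corresponding output. In the basis of even and odd cat states, one copy of a window is
\[
\sum_{a\in\{0,1\}^k}(-1)^{x\cdot a}\sqrt{q^{|a|}(1-q)^{k-|a|}}\,|a\rangle ,
\]
where $q=[1-\exp(-\mu/k)]/2\ge\mu/(4k)$.

On the first copy, unambiguous discrimination reveals all $k$ bits with probability $(2q)^k\ge q^{2w}$. On the second, Eve applies a filter that multiplies $|a\rangle$ by $[q/(1-q)]^{(w-|a|)/2}$ for $|a|\le w$, and by zero otherwise. Let $v$ be the number of strings with $|a|\le w$. Hoeffding's inequality gives $v\ge2^k(1-k^{-4})$. The filter succeeds with probability $vq^w(1-q)^{k-w}\ge q^w$. A Hadamard-basis measurement then gives a string $y$, equal to $x$ with probability $v/2^k$. The success probabilities and the law of $y\oplus x$ do not depend on $x$.

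A photon resent with amplitudes $(-1)^{y_i}\chi_i^{(k)}$ causes an error with probability at most $\omega_k^2/4+k^{-4}\le\pi^2/(4k^2)\le e$. Eve raises this to exactly $e$ by sometimes replacing $y$ with a random string.

If $q^w\ge Q$, she can send a Poisson number of such photons, with mean $Q$, from every window. Two or more are needed with probability below $Q^2$. She supplies these cases from successes on the first copy, drawing independent strings $y$ from her knowledge of $x$. In the remaining cases one photon is needed with conditional probability $Q/(1+Q)$, which the second copy supplies. She sends all photons in orthogonal internal modes. Each slot occupies every position in a window once. Poisson thinning therefore gives independent counts with means $Q(1-e)$ and $Qe$, exactly as in the channel without Eve.

Bob's light is prepared from Eve's classical record, so no key is possible. A positive rate thus requires $(\mu/4k)^w<\eta\mu$, and
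\[
R^*\le(4k)^{w/(w-1)}\eta^{1+1/(w-1)} .
\]
Since $w=[1+o(1)]\pi/(4\sqrt e)$, this completes the proof of \eqref{main}.

At zero error, $\mu$ can stay constant. Let $G_{jj'}=0$ if $z_j\ne z_{j'}$. Otherwise let $2^{G_{jj'}}$ be $2(1-p)^2/[p^2+(1-p)^2]$ for two zeros and $2p^2/[p^2+(1-p)^2]$ for two ones. For independent bits of bias $p$, the mean score is $\Gamma=\Gamma(\mu)$. Fix a small $\theta>0$. Let $W(a)=1+\gamma$ if the mean of $V_j(a)$ on some interval of $r$ sites is below $\Gamma-\theta$, and zero otherwise.

One bit changes such a mean by at most $4\gamma/r$. Its expectation is at least $\Gamma-4\gamma/r$, because two padding zeros have the largest score. The bounded-differences inequality \cite{mcdiarmid} and a union bound give $\overline W=O(\eta^2)$ when $r$ is a large enough multiple of $\ln(1/\eta)$. If some interval of $z$ has mean below $\Gamma-2\theta$, every $z^j$ is penalized. Otherwise \eqref{avg} gives
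\[
\textstyle\sum_jV_j\psi_j^2\ge(\Gamma-3\theta)\|\psi\|^2-\gamma^2r^2\D/\theta .
\]
So $g=\Gamma-3\theta$ and $\lambda=O(\ln^2\eta)$, and \eqref{rate} gives $R\ge\eta\mu[\Gamma-3\theta-o(1)]$. Conversely, an Eve who keeps the lost light leaves at most $\Gamma((1-\eta)\mu)$ bits of conditional entropy per click. That entropy, and the maximum 0.1182 at $\mu=0.2808$, were computed in Ref.~\cite{bgs}. This proves \eqref{zero}.

The threshold $e_0$ obtained above is very small, so we add an explicit bound. For $e>0$ and an integer $m\ge2$, put $b=2m\sqrt e$. If $b<1/2$ and $H_2(b)+fH_2(e)<1$, then
\begin{equation}\label{explicit}
R^*=\Omega(\eta^{1+1/(m+1)}).
\end{equation}
This gives $\eta^{4/3}$ at $e=0.65\%$ and $\eta^{8/7}$ at $e=0.1\%$.

To prove it, take $G_{jj'}=\log_2(2-2b)-Uz_j$ with $U=\log_2[(1-b)/b]$. Let $W=\Lambda$ if some $K$ consecutive sites hold at least $m+2$ ones, and zero otherwise. Localize $\psi$ to $K$ sites. If $z$ has at most $m$ ones there, then
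\[
\sum_jz_j\psi_j^2\le m\|\psi\|\sqrt\D\le m\sqrt e\,\|\psi\|^2+\frac{m\D}{4\sqrt e}.
\]
This gives \eqref{cert} with $\lambda=Um/\sqrt e$ and $g-\lambda e=1-H_2(b)$. With $m+3$ or more ones, every site is penalized. With $m+1$ or $m+2$ ones, every zero is penalized. If $\psi$ is supported on the ones, the last display still holds by \eqref{fk}, since $m\omega_{m+2}\ge1$. As $\Lambda\to\infty$, the lowest eigenvalue of each of these finitely many quadratic forms tends to its value on the unpenalized sites. Taking $K$ and then $\Lambda$ large therefore costs arbitrarily little in $g$. Since $\overline W=O(\mu^{m+2})$, Eq.~\eqref{explicit} follows.

For a given fiber the constants matter as well. We now give a certificate with
\begin{equation}\label{numbers}
g=0.6,\quad\lambda=16,\quad\overline W\le6.62\mu^3+192\mu^4 ,
\end{equation}
which yields $\Omega(\eta^{3/2})$ for all $e\le2.4\%$. Take $G_{jj'}=0.82$, $0$ or $-2.1$ when $z_j+z_{j'}=0$, 1 or 2. For $W$, charge $u_{dd'}=u_{d'd}$ for each triple of ones at sites $i-d,i,i+d'$. The nonzero charges are
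\begin{gather*}
u_{11},u_{22},u_{33},u_{44}=2.48,\ 0.98,\ 0.62,\ 0.22,\\
u_{12},u_{23},u_{34}=0.58,\ 0.38,\ 0.20 .
\end{gather*}
Also charge 48 for each set of four ones within five consecutive sites. This gives the stated $\overline W$.

On an edge we use $4(\psi_i-\psi_j)^2\ge c\psi_i^2-c'\psi_j^2$, valid for $0\le c<4$ and $c'\ge4c/(4-c)$. We call this a transfer $(c,c')$ toward $i$. Edges not mentioned below are dropped. It suffices that $V_j+W(z^j)$, plus gains and minus losses, is at least 0.6 at every site of the frame.

Consider first the runs of ones. Their outer edges carry a transfer toward the run. It is $(1.65,2.81)$ for length 2, $(3.69,48)$ for lengths 3 and 4, and $(0.30,0.33)$ otherwise. The two end sites also make an inward transfer, $(1.35,2.04)$ for length 3 and $(2.12,4.52)$ for length 4. Runs of length up to 3 then reach 0.6 at each site without penalty. For length 4, the ends use $u_{11}$ and the inner sites use $u_{12}$. In longer runs every site has $W(z^j)\ge48$.

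Between zeros at distances $d$ and $d+1$ from the nearest one, transfer $(0.52,0.60)$, $(0.38,0.42)$ and $(0.20,0.22)$ toward the nearer site, for $d=1,2,3$. A zero next to a run of length 2, 3 or 4 loses more than 0.33 on that edge. The excess is paid by the block 111 or 1111 that it forms with that run in $z^j$. Now let the nearest ones on the two sides of a zero lie at distances $d\le d'$. If $d'\ge d+2$, its balance is at least 0.6. If $d'=d+1$, it lacks 0.52, 0.38, 0.20 for $d=1,2,3$. If $d'=d$, it lacks 1.26, 0.98, 0.62, 0.22 for $d=1,\dots,4$. For larger $d$ it lacks nothing. Each deficit is paid by the triple centered at $j$, which proves \eqref{numbers}.

Table~\ref{tab} evaluates \eqref{rate} and \eqref{numbers} in the model of Ref.~\cite{wang}, with its 2 GHz clock, 1.5 dB insertion loss and time window $t_W=200$ ps. Here $P\approx\eta\mu+2Dt_W$ and $eP\approx e_s\eta\mu+Dt_W$, where $D$ is the dark count rate and $e_s$ the baseline error. The detector efficiency $\eta_D$ is included in $\eta$. The first row uses the values of $\eta_D$, $D$ and $e_s$ from that experiment. The others use the 60\% efficiency and 0.02 Hz dark count rate of Ref.~\cite{liu}, with the efficiency reduced to 50\% for the time window. The last row also assumes $e_s=0.65\%$, which Wang et al. measured only with the phase modulation off. Proofs with quadratic scaling need $\mu=O(\eta)$. In the last row, even $\mu=\eta$ would put the signal below the dark counts.

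\begin{table}[htb]
\caption{Calculated asymptotic lower bounds on the key rate under coherent attacks.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
km&dB&$\eta_D$&$D$ (Hz)&$e_s$ (\%)&$10^4\mu$&$e$ (\%)&bits/s\\ \hline
100&20.0&0.025&1&1.80&10&1.91&29\\
205&41.6&0.5&0.02&1.80&4&1.84&1.9\\
260&52.9&0.5&0.02&0.65&2&1.71&0.023
\end{tabular}
\end{ruledtabular}
\end{table}

These results set no distance record, and they do not certify the 260 km run of Ref.~\cite{wang}. At its $\mu=0.2$, Eve can identify disjoint blocks of eight pulses at a rate of $1.7\times10^{-5}$ per pulse, far above the click probability of about $2\times10^{-8}$. Resending $\chi^{(8)}$ gives a QBER of 3.02\%, below the observed 3.45\%. Our proof also needs independent pulses and a receiver that registers clicks in nearby slots, which the 15 ns dead time of that system would prevent. Finite-size effects would be severe at the rate in the last row. Finally, at error rates of a few percent our upper and lower exponents do not meet.

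In summary, DPS-QKD with a continuous pulse train and threshold detectors is secure against coherent attacks at nearly linear rate. For small error its optimal loss exponent is $1+(4/\pi+o(1))\sqrt e$, and at zero error it attains the beam-splitting bound. Our certificates were chosen so that they can be checked by hand, and numerical optimization of \eqref{cert} may give higher rates over real fibers.

\end{document}
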